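\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Pn{\mathcal P_n}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\vol{\mathsf v}
\def\Leb{\mathsf{Leb}}
\def\vep{\varepsilon}

\begin{document}

\title[Nearest neighbor balls and sphere packing]
{Large deviations for $k$-nearest neighbor balls:\\ from Poisson statistics to sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F10. Secondary 60D05, 60G55, 52C17}
\keywords{Upper tail, $k$-nearest neighbor ball, random geometric graph, condensation, sphere packing}

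\begin{abstract}
We determine the upper tail of the number of large $k$-nearest neighbor balls of a Poisson process on the flat torus, at all diverging levels between the mean and the largest possible value. Equivalently, we count the vertices of degree less than $k$ in a dense random geometric graph. The known Poisson large deviations belong to the first of three regimes. In the second, the centers of the large balls gather in groups of $k$. In the third they condense, and the rate is given by the optimal sphere packing density of $\R^d$. Conditionally on a deviation of the third type, the centers form an asymptotically densest packing, and in dimensions $2$, $8$ and $24$ the Poisson process crystallizes locally into the hexagonal, $E_8$ and Leech lattice. That there are no further regimes follows from a new inequality for finite sphere packings, which we prove in every dimension.
\end{abstract}

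\maketitle

\section{Introduction}

This paper asks how a Poisson process produces far more large $k$-nearest neighbor balls than it should. Fix $d\ge2$ and $k\ge1$, and let $\Pn$ be a homogeneous Poisson point process of intensity $n$ on the flat torus $\T^d=\R^d/\mathbb Z^d$. For $X\in\Pn$, let $R_k(X,\Pn)$ be the distance from $X$ to its $k$th nearest neighbor in $\Pn$ (infinite if there is none). Write $\theta_d$ for the volume of the Euclidean unit ball. Given a sequence $a_n\to\infty$, we call the points of
\begin{equation}\label{e:def.T}
\cE_n:=\big\{X\in\Pn:\ n\theta_dR_k(X,\Pn)^d>a_n\big\}
\end{equation}
\emph{exceptional}, and we set $T_{k,n}:=|\cE_n|$. If two points of $\Pn$ are joined whenever their distance is at most
$$
r_n:=\big(a_n/(n\theta_d)\big)^{1/d},
$$
one obtains a geometric graph of mean degree $a_n$, and the exceptional points are its vertices of degree less than $k$. In particular $T_{1,n}$ counts isolated vertices. For $a_n=o(n)$ we have $\E[T_{k,n}]\sim b_n/(k-1)!$, where
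$$
b_n:=na_n^{k-1}e^{-a_n}.
$$

When $b_n$ has a positive finite limit, $T_{k,n}$ is asymptotically Poisson, and so is the point process of the locations and normalized volumes of the large balls \cite{Pen97,CHO,BSY}. Hirsch, Kang and Owada \cite{HKO} showed that this behavior persists for large deviations. If $b_n\to\infty$, they proved a large deviation principle (LDP) with speed $b_n$ for that point process, which gives $T_{k,n}/b_n$ the rate function of a Poisson law. If $b_n\to0$, they found the asymptotics of $\P(T_{k,n}\ge1)$. Their approach has since been carried over to hyperbolic space \cite{HOOT} and to the number of components of a fixed order, for which \cite{HO} also treats the event that a fixed number of them appear. In all of this work the level of the deviation is either bounded or comparable to the mean, and the answer is Poissonian.

Other geometric functionals have upper tails of a different kind. Chatterjee and Harel \cite{CH} proved that an excess of edges in a geometric graph is caused by one large clique. Hirsch and Willhalm \cite{HW} showed that a large sum of power-weighted edge lengths is caused by condensation in a small region. These results suggest that the Poisson picture for $T_{k,n}$ should end somewhere, but they do not say where, or what replaces it.

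Our objective is to answer both questions. Let $\Delta_d$ be the greatest density of a packing of $\R^d$ by congruent balls, and put
$$
\kappa_d:=2^d\Delta_d .
$$
We always have $T_{k,n}\le k\kappa_dn/a_n$. For all levels $m_n\to\infty$ that are much larger than $b_n$ and stay below this bound by a constant factor, we prove that
\begin{equation}\label{e:main.intro}
-\log\P(T_{k,n}\ge m_n)\sim m_n\min\Big\{\log\frac{m_n}{b_n},\ \ \frac1k\log\frac{m_na_n^{d(k-1)}}{b_n},\ \ \frac{a_n}{k\kappa_d}\Big\}.
\end{equation}
The three terms describe three scenarios. In the first, the exceptional points are scattered, as a Poisson approximation predicts. In the second, which is distinct only for $k\ge2$ and begins at $m_n=b_na_n^d$, they form tight groups of $k$ points that share one empty ball. In the third, the groups share their empty space with one another, and they do so as efficiently as possible: they arrange themselves in a densest sphere packing. Computing the tail in this range is therefore equivalent to solving the sphere packing problem in $\R^d$. We also prove that each scenario describes the conditioned process.

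For the upper bound we split $\cE_n$ into clusters whose balls are disjoint and estimate the weight of each cluster. By itself this leads to an infimum, over the cluster size, of unknown constants from finite packing problems. Formulas of that type were found for dilute gases at low temperature by Collevecchio, K\"onig, M\"orters and Sidorova \cite{CKMS} and by Jansen, K\"onig and Metzger \cite{JKM}, and there they allow for a cascade of transitions. The main work is to show that no intermediate cluster size is ever better than the two extremes. This is the content of Theorem \ref{t:packing}, which adds a sharp constant term to a packing inequality of Betke, Henk and Wills \cite{BHW} and Bezdek \cite{Bez}. Since $\Delta_d$ is unknown in general, we argue by building dense infinite packings out of a given finite one. We use reflections for $d\le24$, and a random thinning of Mat\'ern type \cite{Mat} for $d\ge25$. The thinning argument also shows that the condensed set has negligible boundary. We do not decide whether this set consists of a single droplet.

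Section \ref{sec:tail} states the tail asymptotics, their analogue for component counts, and the packing inequality. Section \ref{sec:cond} describes the conditioned process. All proofs are in Section \ref{sec:proofs}.

\section{Upper tail asymptotics}\label{sec:tail}

Let $(m_n)$ be positive integers. We assume that, as $n\to\infty$,
\begin{equation}\label{e:assumption}
a_n\to\infty,\qquad m_n\to\infty,\qquad \frac{m_n}{b_n}\to\infty,\qquad \limsup_{n\to\infty}\frac{m_na_n}{n}<k\kappa_d .
\end{equation}
Nothing is assumed about $b_n$ itself, so both regimes of \cite{HKO} and the window of Poisson convergence between them are included. Define $\ell_n:=\log(m_n/b_n)$ and
$$
\gamma_n^{(1)}:=\ell_n,\qquad \gamma_n^{(2)}:=\frac{\ell_n+d(k-1)\log a_n}{k},\qquad \gamma_n^{(3)}:=\frac{a_n}{k\kappa_d},
$$
and let $\gamma_n$ be the least of these three numbers. The results of this section are proved in Sections \ref{sec:proof.packing} and \ref{sec:proof.tail}.

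\begin{theorem}\label{t:tail}
Under \eqref{e:assumption},
$$
\lim_{n\to\infty}\frac{1}{m_n\gamma_n}\log\P(T_{k,n}\ge m_n)=-1 .
$$
\end{theorem}

The first term agrees with the growth at infinity of the rate function in \cite[Corollary 2.3]{HKO}. For $k\ge2$ it is the smallest only while $m_n\le b_na_n^d$. The third term takes over at
$$
m_n=n\exp\big\{-\big(1-\kappa_d^{-1}+o(1)\big)a_n\big\}.
$$
The constant is known in four of the dimensions considered here \cite{FT,Hal,Via,CKMRV}:
$$
\kappa_2=\frac{2\pi}{\sqrt3},\qquad \kappa_3=\frac{4\sqrt2\,\pi}{3},\qquad \kappa_8=\frac{2\pi^4}{3},\qquad \kappa_{24}=\frac{2^{24}\pi^{12}}{12!}.
$$
For example, take $d=3$ and $a_n=\log n$, the connectivity threshold. For $0<\alpha<1$, the number of isolated vertices satisfies
$$
-\log\P(T_{1,n}\ge n^\alpha)\sim\min\Big\{\alpha,\ \frac{3}{4\sqrt2\,\pi}\Big\}\,n^\alpha\log n .
$$

The same method applies to the number $S_{k,n}$ of components of order $k$ in the geometric graph. Its mean is of order $b_n':=b_na_n^{-d(k-1)}$, because the vertices of such a component are compressed into a very small ball \cite{Ale,PY}. The LDP at speed $b_n'$ is proved in \cite{HO}, and the next result covers the higher levels.

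\begin{corollary}\label{c:components}
Suppose that $a_n\to\infty$, $m_n\to\infty$, $m_n/b_n'\to\infty$ and $\limsup m_na_n/n<\kappa_d$. Then
$$
-\log\P(S_{k,n}\ge m_n)\sim m_n\min\Big\{\log\frac{m_n}{b_n'},\ \frac{a_n}{\kappa_d}\Big\}.
$$
\end{corollary}

Both results rest on the following geometric inequality. Here and below, $B(x,s)$ is the closed ball with center $x$ and radius $s$.

\begin{theorem}\label{t:packing}
Let $d\ge2$, and let $x_1,\dots,x_j\in\R^d$ have mutual distances at least $1$. Then
$$
\Leb\Big(\bigcup_{i=1}^jB(x_i,1)\Big)\ge\theta_d\Big(1+\frac{j-1}{\kappa_d}\Big).
$$
\end{theorem}

Equality holds for $j=1$, and the slope $1/\kappa_d$ cannot be increased, as large pieces of a densest packing show. The known lower bound $\theta_dj/\kappa_d$ \cite{BHW,Bez} would not suffice for Theorem \ref{t:tail}, since the constant term fixes the location of the condensation transition. In the plane, boundary corrections to packing inequalities are classical; see Oler \cite{Ole}.

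\section{The conditioned point process}\label{sec:cond}

In this section we keep assumption \eqref{e:assumption} and study $\Pn$ under
$$
\P_n^*:=\P(\,\cdot\mid T_{k,n}\ge m_n).
$$
A property holds for \emph{almost all} exceptional points if the number of exceptional points that lack it, divided by $m_n$, tends to $0$ in $\P_n^*$-probability. A \emph{$k$-group} is a component of the geometric graph that is a complete graph on $k$ vertices. The proofs are given in Section \ref{sec:proof.cond}.

\begin{theorem}\label{t:structure}
Under $\P^*_n$, we have $T_{k,n}/m_n\to1$ in probability, and the following hold.

\noindent $(i)$ If $k\ge2$ and $\limsup\ell_n/\log a_n<d$, then almost all exceptional points have no other exceptional point within distance $2r_n$.

\noindent $(ii)$ If $\limsup\ell_n/a_n<1/\kappa_d$, and either $k=1$ or $\liminf\ell_n/\log a_n>d$, then almost all exceptional points lie in a $k$-group that has no other exceptional point within distance $2r_n$.

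\noindent $(iii)$ If $\liminf\ell_n/a_n>1/\kappa_d$, then almost all exceptional points lie in a $k$-group, and for every fixed $R\ge1$,
\begin{equation}\label{e:condensate}
\frac{n}{m_na_n}\,\Leb\Big(\bigcup_{X\in\cE_n}B(X,Rr_n)\Big)\to\frac1{k\kappa_d}\quad\text{in probability.}
\end{equation}
\end{theorem}

To interpret $(iii)$, place a ball of radius $r_n/2$ around one vertex of each $k$-group. These balls are disjoint, and they fill a fraction $\Delta_d+o(1)$ of the set in \eqref{e:condensate}. As the limit does not depend on $R$, that set has negligible boundary on the scale $r_n$.

In three dimensions $d$ the densest packing is rigid enough to determine the local picture completely. Let $\Lambda_2$, $\Lambda_8$ and $\Lambda_{24}$ denote the hexagonal, $E_8$ and Leech lattice, scaled to have minimal distance $1$.

\begin{corollary}\label{c:crystal}
Let $d\in\{2,8,24\}$ and $\liminf\ell_n/a_n>1/\kappa_d$. Fix $R\ge1$ and $0<\vep<1/4$. For almost all exceptional points $X$ there is an orthogonal map $O$ such that the rescaled process $r_n^{-1}(\Pn-X)$ has the following properties. Each of its points in $B(0,R)$ lies within distance $\vep$ of $O\Lambda_d$, and it has exactly $k$ points in $B(w,\vep)$ for each $w\in O\Lambda_d\cap B(0,R)$.
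\end{corollary}

\section{Proofs}\label{sec:proofs}

We measure volume by $\vol:=\Leb/\theta_d$, so that a unit ball has volume one, and intensities refer to $\vol$. We write $\kappa=\kappa_d$, and
$$
U_s(\xi):=\bigcup_{x\in\xi}B(x,s),\qquad U(\xi):=U_1(\xi).
$$
A set is \emph{separated} if its points have mutual distances at least $1$. By the definition of $\Delta_d$, a stationary separated point process has intensity at most $\kappa$, and randomly translated periodic packings come arbitrarily close to this value. Likewise, a large cube $Q$ contains a separated set of $(\kappa-o(1))\vol(Q)$ points. We shall use
\begin{equation}\label{e:kappa}
2(d-1)\le\kappa\le2^d,
\end{equation}
where the lower bound is due to Ball \cite{Bal}. The letters $C^*$ and $c^*$ stand for positive constants that depend only on $d$ and $k$ and may change from line to line.

\subsection{Proof of Theorem \ref{t:packing}}\label{sec:proof.packing}

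We begin with the averaging argument of \cite{BHW,Bez}, in a stationary form.

\begin{lemma}\label{l:fill}
A stationary separated point process $\Xi$ in $\R^d$ has intensity at most $\kappa\,\P(0\in U(\Xi))$. In particular, $|\xi|\le\kappa\,\vol(U(\xi))$ for every finite separated set $\xi$ in $\R^d$ or in a cubic torus of side greater than $2$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the intensity of $\Xi$, and let $\Xi'$ be an independent stationary separated process of intensity $\lambda'$. Then $\Xi\cup(\Xi'\setminus U(\Xi))$ is stationary and separated, so $\lambda+\lambda'\,\P(0\notin U(\Xi))\le\kappa$. Let $\lambda'\uparrow\kappa$. For a set in a torus, apply this to a uniform translate of its periodic lift. A finite subset of $\R^d$ can be placed in a large torus.
\end{proof}

For a finite nonempty separated set $\xi\subset\R^d$, define the \emph{defect}
$$
D(\xi):=\vol(U(\xi))-|\xi|/\kappa\ \ge0 .
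$$
Theorem \ref{t:packing} asserts that $D(\xi)\ge1-1/\kappa$. We prove two lower bounds on $D$. The first involves three volumes in $B=B(0,1)$:
$$
c_d:=\vol\{z\in B:z_1>\tfrac12\},\qquad \omega_d:=\vol\{z\in B:z_1,z_2>\tfrac12\},\qquad \tau_d:=\frac{\vol\big(B\setminus[-\frac12,\frac12]^d\big)}{2d}.
$$
We have $c_d=\int_0^{\pi/3}\sin^dt\,dt\big/\int_0^\pi\sin^dt\,dt$, and integration by parts gives
\begin{equation}\label{e:cap}
c_d=c_{d-2}-\delta_d,\qquad \delta_d=\frac{3(d-2)}{4(d-1)}\,\delta_{d-2}\qquad(d\ge4),
\end{equation}
where $\delta_2=\sqrt3/(4\pi)$, $c_2=1/3-\delta_2$, $\delta_3=3/32$ and $c_3=5/32$. Thus $c_d<1/4$ for all $d\ge2$. Since $c_{24}=0.00395\ldots$ and $c_{25}=0.00337\ldots$, also $c_d<0.004$ for $d\ge24$. Two unit balls whose centers are at distance at least $1$ overlap in volume at most $2c_d$, so their union has volume greater than $3/2$.

The first two coordinates of a uniform point of $B$ have density $\frac d{2\pi}(1-z_1^2-z_2^2)_+^{(d-2)/2}$. Substituting $z_i=\frac12+u_i$ and using $1-z_1^2-z_2^2\le\frac12-u_1-u_2$, we get
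\begin{equation}\label{e:corner}
\omega_d\le\frac d{2\pi}\int_0^{1/2}s\,(\tfrac12-s)^{(d-2)/2}ds=\frac{2^{-d/2}}{\pi(d+2)} .
\end{equation}

\begin{proposition}\label{p:mirror}
If $\xi\subset\R^d$ is finite and separated, and $|\xi|\ge d$, then
$$
D(\xi)\ge\frac{d(d+3)}2\,\tau_d-\frac{d^3-d}3\,\omega_d .
$$
\end{proposition}

\begin{proof}
Let $Q$ be a rectangular box containing $U_{1/2}(\xi)$. Repeated reflection in the walls of $Q$ turns $\xi$ into a periodic separated set $\tilde\xi$. The map that folds $\R^d$ back onto $Q$ is $1$-Lipschitz, fixes $Q$, and sends $\tilde\xi$ to $\xi$. Hence $U(\tilde\xi)\cap Q=U(\xi)\cap Q$. Lemma \ref{l:fill}, applied to a uniform translate of $\tilde\xi$, gives $|\xi|\le\kappa\,\vol(U(\xi)\cap Q)$, that is,
\begin{equation}\label{e:outside}
D(\xi)\ge\vol(U(\xi)\setminus Q).
\end{equation}

We orient $Q$ so that its walls are touched many times. Choose orthonormal vectors $u_1,\dots,u_d$ successively, so that at least $d-i+1$ points of $\xi$ maximize $\langle\cdot,u_i\rangle$. To find $u_i$, project $\xi$ onto the orthogonal complement of $u_1,\dots,u_{i-1}$. If the convex hull of the projection has full dimension $d-i+1$, take an outer facet normal. Otherwise take a direction in which the projection is constant.

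Let $Q$ be the smallest box with these axes that contains $U_{1/2}(\xi)$. For each of its outer normals $w\in\{\pm u_i\}$, select $N_w$ points of $\xi$ that maximize $\langle\cdot,w\rangle$, where $N_{u_i}=d-i+1$ and $N_{-u_i}=1$. Put
$$
\Pi_w:=\big\{z\in B:\ \langle z,w\rangle>\tfrac12,\ \ \langle z,w\rangle>\langle z,w'\rangle\text{ for all other normals }w'\big\},
$$
a set of volume $\tau_d$. Let $x$ be selected for $w$, and let $z\in\Pi_w$. The point $x+z\in U(\xi)$ lies beyond the wall $w$ by $\langle z,w\rangle-\frac12>0$, and beyond any other wall $w'$ by at most $\langle z,w'\rangle-\frac12$, which is smaller. So the sets $x+\Pi_w$ lie outside $Q$, and sets that belong to different walls are disjoint.

Now let $x\ne x'$ be selected for the same $w$. Then $u=(x'-x)/|x'-x|$ is orthogonal to $w$. If $x+z=x'+z'$, then $\langle z,u\rangle+\langle z',-u\rangle\ge1$, so one of the two terms is at least $\frac12$. Therefore $x+\Pi_w$ and $x'+\Pi_w$ overlap in volume at most $2\omega_d$. By \eqref{e:outside} and Bonferroni's inequality,
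$$
D(\xi)\ge\sum_w\big(N_w\tau_d-N_w(N_w-1)\omega_d\big),
$$
and this sum is the stated bound.
\end{proof}

For the second bound, fix $\xi$ and write $U=U(\xi)$ and $v=\vol(U)$. Let $\sigma$ be the uniform probability measure on the unit sphere, and define, for $s>0$,
$$
\beta(s):=\frac1v\int\vol\big(U\setminus(U+su)\big)\,\sigma(du),\qquad \Sigma(s):=\sum_{x\in\xi}\sigma\{u:\ x+su\in V_x\},
$$
where $V_x$ is the Voronoi cell of $x$ in $\xi$. The function $h\mapsto\vol(U\setminus(U+h))$ is subadditive. For an integer $N\ge2$, every vector of length at most $Ns$ is a sum of $N$ vectors of length $s$. Averaging over rotations gives
\begin{equation}\label{e:subadd}
\beta(s')\le N\beta(s)\qquad\text{if }N\ge2\text{ and }s'\le Ns .
\end{equation}
The function $\Sigma$ is nonincreasing and at most $|\xi|$. The surface area of $U_s(\xi)$ is $d\theta_ds^{d-1}\Sigma(s)$, so polar coordinates in each cell and the isoperimetric inequality yield
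\begin{equation}\label{e:Sigma}
\vol(U_s(\xi))=\int_0^sd\,t^{d-1}\Sigma(t)\,dt,\qquad \Sigma(s)\ge\big(s^{-d}\vol(U_s(\xi))\big)^{(d-1)/d}.
\end{equation}

\begin{proposition}\label{p:thinning}
For every finite nonempty separated set $\xi\subset\R^d$ and every $1<\rho\le2$,
$$
D(\xi)\ge\tfrac15\,(1-\rho^{-d})\,\Sigma(\rho)\inf_{1/\rho\le s\le1}\beta(s).
$$
\end{proposition}

\begin{proof}
Call $y\in U$ \emph{private} if exactly one point $x(y)\in\xi$ lies in $B(y,1)$. Suppose that $x+\rho u\in V_x$, where $|u|=1$, and let $z=x'-x$ for another point $x'\in\xi$. Then $2\langle u,z\rangle\le|z|^2/\rho$. For $1/\rho<s\le1$ it follows that
$$
|su-z|^2\ge s^2+(1-s/\rho)|z|^2\ge s^2+1-s/\rho>1,
$$
so $x+su$ is private. The points obtained in this way have total volume $(1-\rho^{-d})\Sigma(\rho)$. It is therefore enough to show that $D(\xi)\ge I/5$, where
$$
I:=\int_{\{y\text{ private}\}}\beta\big(|y-x(y)|\big)\,\vol(dy).
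$$

Let $(z_i,O_i,t_i)$ be a Poisson process on $\R^d\times SO(d)\times[0,1]$ with intensity measure $v^{-1}\vol(dz)\,dO\,dt$, where $dO$ is the Haar probability measure. Consider the copies $\xi_i=z_i+O_i\xi$ and $U_i=z_i+O_iU$. Keep a point of $\xi_i$ if it lies in no $U_{i'}$ with $t_{i'}<t_i$. The kept points form a stationary separated process $\Xi$. The number of copies $U_i$ with $t_i<t$ that contain a given point is Poisson with mean $t$, so $\Xi$ has intensity
$$
\frac{|\xi|}v\int_0^1e^{-t}dt=\frac{|\xi|}{v}(1-e^{-1}).
$$

The origin lies outside $U(\Xi)$ in each of two disjoint cases. In the first, no $U_i$ contains it; this has probability $e^{-1}$. In the second, exactly one $U_i$ contains it, the origin is private for that copy, and the point of $\xi_i$ that covers it is not kept. The copies that contain the origin are independent of those that do not. Among the latter, the number that arrive before time $t$ and contain a given point at distance $s$ from the origin is Poisson with mean $t\beta(s)$. Hence the second case has probability
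$$
\frac{e^{-1}}v\int_{\{y\text{ private}\}}\int_0^1\big(1-e^{-t\beta(|y-x(y)|)}\big)\,dt\,\vol(dy)\ge\frac{e^{-2}I}{v},
$$
where we used $1-e^{-t\beta}\ge\beta(1-e^{-t})$ for $0\le\beta\le1$. Lemma \ref{l:fill} now gives
$$
\frac{|\xi|}v(1-e^{-1})\le\kappa\Big(1-e^{-1}-\frac{e^{-2}I}v\Big).
$$
This says that $D(\xi)\ge I/(e(e-1))$, and $e(e-1)<5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:packing}]
Suppose that $\xi$ is a counterexample, with $j$ points and $v=\vol(U(\xi))$. Thus
\begin{equation}\label{e:counter}
v-1<(j-1)/\kappa,\qquad\text{and}\qquad D(\xi)<1-1/\kappa\le1-2^{-d}.
\end{equation}
Then $j\ge2$, so $v>3/2$, and \eqref{e:kappa} gives $j-1>\kappa/2\ge d-1$.

\medskip
\textit{The case $d\le24$.} We apply Proposition \ref{p:mirror} and \eqref{e:corner}. For $d\le4$ the cube $[-\frac12,\frac12]^d$ lies in $B$, so $\tau_d=(1-1/\theta_d)/(2d)$. For $d=2,3,4$ we obtain $D(\xi)\ge0.77$, $0.96$ and $1.12$, respectively, and each of these contradicts \eqref{e:counter}. For $d\ge5$, Bonferroni's inequality gives $\tau_d\ge c_d-(d-1)\omega_d$, whence
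$$
D(\xi)\ge F_d:=\frac{d(d+3)}2\,c_d-\frac{d(d-1)(5d+11)}{6\pi(d+2)}\,2^{-d/2}.
$$
The recursion \eqref{e:cap} gives the following values, rounded down.
$$
\begin{array}{c|cccccccccc}
d&5&6&7&8&9&10&11&12&13&14\\ \hline
F_d&1.10&1.28&1.46&1.63&1.78&1.90&1.98&2.04&2.06&2.05
\end{array}
$$
$$
\begin{array}{c|cccccccccc}
d&15&16&17&18&19&20&21&22&23&24\\ \hline
F_d&2.02&1.97&1.90&1.82&1.73&1.63&1.54&1.44&1.34&1.24
\end{array}
$$
All of them exceed $1$, which again contradicts \eqref{e:counter}.

\medskip
\textit{The case $d\ge25$.} The function $y\mapsto|\xi\cap B(y,1)|$ has integral $j$, and its square has integral at most $j+2c_dj(j-1)$. The Cauchy--Schwarz inequality gives $j\le v(1+2c_d(j-1))$, or equivalently $(j-1)(1-2c_dv)\le v-1$. By \eqref{e:counter} and \eqref{e:kappa},
\begin{equation}\label{e:v.large}
v>\frac{1-1/\kappa}{2c_d}>\frac{47/48}{0.008}>122 .
\end{equation}

Write $v=R^d$ and take $\rho=2^{1/d}$, so that $1/\rho>0.97$. By \eqref{e:Sigma}, $\Sigma(\rho)\ge(v/2)^{(d-1)/d}\ge R^{d-1}/2$. Since $\int\vol(U\cap(U+h))\,\vol(dh)=v^2$, the average of $1-\beta(|h|)$ over $h\in B(0,1.2R)$ is at most $1.2^{-d}<0.02$. Hence $\beta(s')\ge0.98$ for some $s'\le1.2R$. We use \eqref{e:subadd} with $N=\lceil1.24R\rceil$, which lies between $2$ and $2.24R$, and find that $\beta(s)\ge0.43/R$ for $1/\rho\le s\le1$. Proposition \ref{p:thinning} and \eqref{e:v.large} now give
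$$
D(\xi)\ge\frac15\cdot\frac12\cdot\frac{R^{d-1}}2\cdot\frac{0.43}R\ge\frac{v^{1-2/d}}{50}\ge\frac{122^{0.92}}{50}>1,
$$
contrary to \eqref{e:counter}.
\end{proof}

\subsection{Proofs of Theorem \ref{t:tail} and Corollary \ref{c:components}}\label{sec:proof.tail}

From now on we rescale space by $1/r_n$ and drop the index $n$. Then $\cP$ is a Poisson process of intensity $a$ on a torus $\T$ with $\vol(\T)=n/a$, and two points are adjacent if their distance is at most $1$. The side $S$ of $\T$ tends to infinity, because $m\to\infty$ and $ma/n$ is bounded. Statements are made for $n$ sufficiently large.

Call a finite set $\xi\subset\T$ \emph{admissible} if each of its points is adjacent to at most $k-1$ others. Every subset of $\cE$ is admissible. Greedy coloring splits an admissible set into $k$ separated sets, so Lemma \ref{l:fill} gives
\begin{equation}\label{e:admissible}
|\xi|\le k\kappa\,\vol(U(\xi)).
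\end{equation}
In particular, $T_{k,n}\le k\kappa n/a$.

A set $\xi$ is \emph{linked} if $U(\xi)$ is connected, and it is a \emph{clique} if all its points are adjacent. The \emph{clusters} of a finite set are its maximal linked subsets. To an admissible linked set we assign the cost
$$
H(\xi):=\begin{cases}\ell+d(|\xi|-1)\log a&\text{if $\xi$ is a clique},\\ \ell+a\big(\vol(U(\xi))-1\big)&\text{otherwise},\end{cases}
$$
and we let $H_{\rm tot}$ be the sum of $H(K)$ over the clusters $K$ of $\cE$.

\begin{proposition}\label{p:moment}
For every $\vep\in(0,1)$ and all large $n$, we have $\E\big[e^{(1-\vep)H_{\rm tot}}\big]\le e^{C^*m}$.
\end{proposition}

\begin{proof}
Let $p(\xi)$ be the probability that every point of $\xi$ has degree less than $k$ in $\cP\cup\xi$. For a nonnegative function $F$ on admissible linked sets, put
$$
W(F):=\sum_{j\ge1}\frac{a^j}{j!}\int_{\T^j}\mathbf 1\{\xi\text{ is admissible and linked}\}\,F(\xi)\,p(\xi)\,\vol(dx_1)\cdots\vol(dx_j),
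$$
where $\xi=\{x_1,\dots,x_j\}$. For any random subset $\cE'$ of $\cE$, we claim that
\begin{equation}\label{e:gas}
\E\Big[\prod_{K\text{ cluster of }\cE'}F(K)\Big]\le e^{W(F)}.
\end{equation}
Indeed, the product is at most $\sum_{N\ge0}\frac1{N!}\sum F(K_1)\cdots F(K_N)$, where the inner sum runs over all $N$-tuples of linked subsets of $\cE$ for which $U(K_1),\dots,U(K_N)$ are disjoint. We compute its expectation by the multivariate Mecke formula \cite[Chapter 4]{LP}. By disjointness, the probability that all the inserted points are exceptional equals $\prod_ip(K_i)$. Dropping the disjointness condition then bounds the expected inner sum by $W(F)^N$, which proves \eqref{e:gas}. It remains to show that $W(e^{(1-\vep)H})\le C^*m$.

\medskip
\textit{Cliques.} Let $\xi$ be a clique with $j\le k$ points, and let $s\le1$ be the largest distance from $x_1$ to a point $x_i$. For $\xi$ to be exceptional, $\cP$ must have at most $k-j$ points in $B(x_1,1)$ and at most $k$ points in $B(x_i,1)\setminus B(x_1,1)$. The latter set has volume at least $s/2$. A Poisson variable with mean $\mu$ is at most $k$ with probability at most $2^ke^{-\mu/2}$, so
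$$
p(\xi)\le C^*a^{k-j}e^{-a}e^{-as/4}.
$$
The integral of $e^{-as/4}$ over $x_2,\dots,x_j$ is at most $C^*a^{-d(j-1)}$. The cliques of size $j$ therefore contribute to $W(1)$ at most
\begin{equation}\label{e:cliques}
C^*a^j\cdot\frac na\cdot a^{k-j}e^{-a}a^{-d(j-1)}=C^*b\,a^{-d(j-1)}.
\end{equation}
Multiplying by $e^{H}=(m/b)\,a^{d(j-1)}$ gives $C^*m$.

\medskip
\textit{Other sets.} Let $\xi$ have $j$ points and not be a clique, and write $v=\vol(U(\xi))\le j$. Then $v>3/2$, so \eqref{e:admissible} gives $v-1\ge v/3\ge j/(3k\kappa)$. For $\xi$ to be exceptional, $\cP$ must have at most $(k-1)j$ points in $U(\xi)$. Hence
$$
p(\xi)\le e^{-av}\sum_{i\le(k-1)j}\frac{(av)^i}{i!}\le e^{-av}(ea^{k-1})^j .
$$
Every linked set has a spanning tree with edges of length at most $2$. By Cayley's formula, the linked $j$-tuples have volume at most $(n/a)\,j^{j-2}2^{d(j-1)}$. So the sets that are not cliques contribute to $W(e^{(1-\vep)H})$ at most
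\begin{equation}\label{e:noncliques}
ne^{\ell-a}\sum_{j\ge2}(C^*a^k)^j\,e^{-\vep aj/(3k\kappa)}.
\end{equation}
Here $ne^{\ell-a}=ma^{1-k}\le m$, and the sum is exponentially small in $a$.
\end{proof}

The packing inequality enters through the next lemma.

\begin{lemma}\label{l:cost}
Let $K$ be an admissible linked set.

\noindent $(i)$ If $K$ is a clique, then $H(K)/|K|$ is an affine function of $1/|K|$. It equals $\gamma^{(1)}$ for $|K|=1$ and $\gamma^{(2)}$ for $|K|=k$.

\noindent $(ii)$ Otherwise, uniformly in $K$,
$$
H(K)/|K|\ge(1-o(1))\big(t\gamma^{(2)}+(1-t)\gamma^{(3)}\big)
$$
for some $t\in[0,\frac12]$, and one can take $t\ge1/|K|$ if $|K|\le S/10$.

\noindent In particular, $H_{\rm tot}\ge(1-o(1))\,\gamma\,T_{k,n}$.
\end{lemma}

\begin{proof}
Part $(i)$ is the definition of $H$. For $(ii)$, let $q$ be the largest size of a separated subset of $K$. Then $2\le q\le|K|\le kq$. If $|K|\le S/10$, then $U(K)$ lifts isometrically to $\R^d$, and Theorem \ref{t:packing} gives
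$$
H(K)\ge\ell+(q-1)\frac a\kappa=k\gamma^{(2)}-d(k-1)\log a+(q-1)k\gamma^{(3)}.
$$
Since $\log a=o(\gamma^{(3)})$, the claim holds with $t=1/q$. If $|K|>S/10$, then $q\ge S/(10k)\to\infty$. Lemma \ref{l:fill} gives $H(K)\ge a(q/\kappa-1)=(1-o(1))qk\gamma^{(3)}$, so the claim holds with $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Note that $\gamma\to\infty$. By Lemma \ref{l:cost}, Proposition \ref{p:moment} and Markov's inequality,
$$
\log\P(T_{k,n}\ge m)\le-(1-\vep-o(1))\,m\gamma+C^*m
$$
for every $\vep>0$. This is the upper bound. The lower bound uses two constructions.

\medskip
\textit{Scattered groups.} Divide $\T$ into $M=\lfloor S/4\rfloor^d$ congruent cubes; $M$ is of order $n/a$. Fix $j\in\{1,k\}$. Call $x\in\cP$ a \emph{seed} if it lies within distance $1/2$ of the center of a cube, the ball $B(x,1+1/a)$ contains exactly $k-1$ further points, and exactly $j-1$ of these lie in $B(x,1/a)$. The $j$ points in $B(x,1/a)$ are then exceptional, and for $j=k$ they form a $k$-group.

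The seeds in a cube depend only on the points in that cube. There are at most $k$ of them, as they are mutually adjacent. By the Mecke formula, their expected number is at least
$$
c^*a\cdot e^{-a}\,a^{(1-d)(j-1)}\,a^{k-j}.
$$
Thus the cubes contain a seed independently, each with probability at least $p_0$, where $Mp_0=c^*b\,a^{-d(j-1)}$ and $p_0\to0$. If $m\le M$, then with $m'=\lceil m/j\rceil$,
\begin{equation}\label{e:seeds}
\P(\text{at least $m'$ cubes contain a seed})\ge\binom M{m'}p_0^{m'}(1-p_0)^M\ge\Big(\frac{Mp_0}{m'}\Big)^{m'}e^{-2Mp_0}.
\end{equation}
Since $Mp_0=o(m)$, the right-hand side is at least $\exp\{-(1+o(1))m\gamma^{(1)}\}$ for $j=1$, and at least $\exp\{-(1+o(1))m\gamma^{(2)}\}$ for $j=k$. If $m>M$, then $\ell\ge a-C^*\log a$. In that case $\gamma=\gamma^{(3)}$, because $\kappa\ge2$, and this construction is not needed.

\medskip
\textit{A packed cube.} Let $0<\delta<1/2$ and $m'=\lceil m/k\rceil$. There is a cube $Q$ with $\vol(Q)\le(1+4\delta)^dm'/\kappa$ that contains $m'$ sites at mutual distance at least $1+3\delta$ and at distance at least $2$ from its boundary. By \eqref{e:assumption}, $Q$ fits into $\T$ if $\delta$ is small. Suppose that $\cP$ has exactly $k$ points within distance $\delta$ of each site, and no other points in $Q$. Then there are $m'$ $k$-groups, so $T_{k,n}\ge m$. This event has probability
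$$
\Big(\frac{(a\delta^d)^k}{k!}\Big)^{m'}e^{-a\vol(Q)}\ge\exp\big\{-(1+4\delta)^d(1+o(1))\,m\gamma^{(3)}\big\}.
$$
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:components}]
Put $\ell':=\log(m/b')$ and $\gamma':=\min\{\ell',a/\kappa\}$. For the lower bound, use the two constructions above with $j=k$ and $m'=m$. Both produce $m$ components of order $k$. In \eqref{e:seeds} we now have $Mp_0=c^*b'=o(m)$, and $\gamma'=a/\kappa$ if $m>M$.

For the upper bound, let $\cE'\subset\cE$ consist of the vertices of the components of order $k$. Define $H'(\xi)=\ell'$ for cliques of size $k$, and $H'(\xi)=\ell'+a(\vol(U(\xi))-1)$ for sets that are not cliques. Take $F=e^{(1-\vep)H'}$ on these sets, and $F=0$ on smaller cliques, which are never clusters of $\cE'$. By \eqref{e:cliques}, the cliques contribute at most $C^*m$ to $W(F)$. The other sets contribute at most \eqref{e:noncliques} with $\ell'$ in place of $\ell$. This is $o(m)$, since $ne^{\ell'-a}=ma^{(d-1)(k-1)}$.

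A cluster $K$ of $\cE'$ is a union of $q=|K|/k$ components, and one vertex from each of them gives a separated set. As in Lemma \ref{l:cost}, we get $H'(K)\ge\ell'+(q-1)a/\kappa$ if $|K|\le S/10$, and $H'(K)\ge(1-o(1))qa/\kappa$ otherwise. So the total cost is at least $(1-o(1))\gamma'S_{k,n}$. The upper bound follows from \eqref{e:gas} and Markov's inequality.
\end{proof}

\subsection{Proofs of Theorem \ref{t:structure} and Corollary \ref{c:crystal}}\label{sec:proof.cond}

We need two stability statements. The first refines the random greedy proof of the Caro--Wei bound \cite{AS}.

\begin{lemma}\label{l:graph}
Let a graph on $T$ vertices have degrees less than $k$, and let $T'$ of its vertices lie in components that are not complete graphs on $k$ vertices. Then it has an independent set of size at least $T/k+c^*T'$.
\end{lemma}

\begin{proof}
Go through the vertices in uniformly random order, and select a vertex if none of its neighbors has been selected. A vertex $x$ is selected if it precedes all its neighbors. This has probability at least $1/k$, and at least $1/(k-1)$ if $x$ has degree at most $k-2$.

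Suppose that there is a path $x,y,z$ with $z\ne x$ not adjacent to $x$. With probability at least $(3k)^{-3}$, the vertices $z,y,x$ come first, in this order, among themselves and all their neighbors. Then $z$ is selected, $y$ is not, and $x$ is selected although it does not precede $y$.

So a vertex of either kind is selected with probability at least $1/k+c^*$. Consider a component that is not a complete graph on $k$ vertices. Either all its vertices are of the second kind, or it has at most $k$ vertices and one of them is of the first kind. The lemma follows by taking expectations.
\end{proof}

\begin{lemma}\label{l:folner}
Let $\xi_n\subset\R^d$ be finite separated sets with $D(\xi_n)=o(|\xi_n|)$. Then $\vol(U_R(\xi_n))\sim|\xi_n|/\kappa$ for every fixed $R\ge1$.
\end{lemma}

\begin{proof}
Write $j=|\xi_n|$ and $U=U(\xi_n)$. If the claim fails, then $\vol(U_R(\xi_n)\setminus U)\ge\delta j$ along a subsequence, for some $\delta\in(0,1)$ and $R\ge2$. Choose $\rho$ with $\rho^d=1+\delta/2$. By \eqref{e:Sigma},
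$$
\delta j\le(\rho^d-1)j+R^d\,\Sigma(\rho),
$$
so $\Sigma(\rho)\ge\delta j/(2R^d)$. Moreover, the balls $B(x,1/2)$, $x\in\xi_n$, lie in $U$ and do not overlap. Therefore
$$
\delta j\le\sum_{x\in\xi_n}\vol\big(B(x,R)\setminus U\big)\le2^d\int_U\vol\big(B(y,R+1)\setminus U\big)\,\vol(dy)\le2^dj\int_{B(0,R+1)}\beta(|h|)\,\vol(dh).
$$
Hence $\beta(s')\ge\delta(2R+2)^{-d}$ for some $s'\le R+1$. By \eqref{e:subadd}, $\beta$ is bounded below on $[\frac12,1]$ by a positive constant that does not depend on $n$. Proposition \ref{p:thinning} then bounds $D(\xi_n)/j$ away from zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
By Theorem \ref{t:tail} and Proposition \ref{p:moment}, $\P^*_n(H_{\rm tot}>(1+\delta)m\gamma)\to0$ for every $\delta>0$. It therefore suffices to prove the assertions for an arbitrary deterministic sequence of configurations with
\begin{equation}\label{e:good}
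T_{k,n}\ge m\qquad\text{and}\qquad H_{\rm tot}\le(1+o(1))\,m\gamma .
\end{equation}
For such a sequence, Lemma \ref{l:cost} gives $T_{k,n}\sim m$. It also shows that, for each fixed $\eta>0$, the clusters with $H(K)\ge(1+\eta)\gamma|K|$ contain only $o(m)$ points in total. We call these clusters \emph{$\eta$-costly}.

In case $(i)$, the ratios $\gamma^{(2)}/\gamma^{(1)}$ and $\gamma^{(3)}/\gamma^{(1)}$ have limit inferior greater than $1$. By Lemma \ref{l:cost}, there is $\eta>0$ such that all clusters other than singletons are $\eta$-costly. In case $(ii)$, the same is true of $\gamma^{(3)}/\gamma^{(2)}$ and, for $k\ge2$, of $\gamma^{(1)}/\gamma^{(2)}$. So all clusters other than cliques of size $k$ are $\eta$-costly. A clique of $k$ exceptional points is a $k$-group, and $(i)$ and $(ii)$ follow.

In case $(iii)$, both $\gamma^{(1)}/\gamma^{(3)}$ and $\gamma^{(2)}/\gamma^{(3)}$ have limit inferior greater than $1$. For each fixed $J$, all clusters with at most $J$ points are then $\eta$-costly for some $\eta=\eta(J)>0$. Hence the number of clusters is $o(m)$. Every cluster satisfies $a\vol(U(K))\le H(K)+ka$, so \eqref{e:good} gives
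\begin{equation}\label{e:small.volume}
\vol(U(\cE))\le(1+o(1))\frac m{k\kappa}.
\end{equation}
By Lemma \ref{l:fill}, an independent subset of $\cE$ has at most $(1+o(1))m/k$ points. Lemma \ref{l:graph}, applied to the graph induced on $\cE$, now shows that all but $o(m)$ exceptional points lie in $k$-groups.

Averaging over translations, we find a fundamental cube of $\T$ such that only $o(m)$ exceptional points lie within distance $\sqrt S$ of its boundary. Form $\xi$ by choosing one vertex from each $k$-group that contains none of these points, and regard $\xi$ as a subset of $\R^d$. It is separated and $|\xi|\sim m/k$, so $D(\xi)=o(|\xi|)$ by \eqref{e:small.volume}. Lemma \ref{l:folner} gives
\begin{equation}\label{e:transversal}
\vol(U_R(\xi))\sim|\xi|/\kappa\sim m/(k\kappa)\qquad\text{for every }R\ge1 .
\end{equation}
The set $U_R(\cE)$ contains $U_R(\xi)$, and it is covered by $U_{R+1}(\xi)$ together with $o(m)$ balls of radius $R$. Undoing the scaling gives \eqref{e:condensate}.
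\end{proof}

The next lemma is a stationary form of known uniqueness theorems. For $d=8,24$ the argument is that of Cohn and Elkies \cite{CE}; see \cite{BRR} for quantitative versions.

\begin{lemma}\label{l:rigid}
Let $d\in\{2,8,24\}$. A stationary separated point process $\zeta$ of intensity $\kappa$ is almost surely congruent to $\Lambda_d$.
\end{lemma}

\begin{proof}
Let $\lambda=\kappa/\theta_d$ be the intensity with respect to $\Leb$. In the plane, every Voronoi cell of a separated set has area at least $\sqrt3/2$, with equality only for the regular hexagon of inradius $1/2$ \cite{FT}. The mean cell area of $\zeta$ is at most $1/\lambda=\sqrt3/2$, with equality only if $\zeta$ is almost surely nonempty. So $\zeta$ is nonempty and all its cells are such hexagons.

For $d=8$ put $\nu=2$, and for $d=24$ put $\nu=4$, so that $\lambda=\nu^{d/2}$. After rescaling, \cite{Via} and \cite{CKMRV} provide a radial Schwartz function $f$ with $\hat f\ge0$ and $f(0)=\lambda\hat f(0)>0$, such that $f(x)\le0$ for $|x|\ge1$, with equality only if $\nu|x|^2$ is an even integer. For a cube $Q$, let $\mu$ be the restriction to $Q$ of $\sum_{x\in\zeta}\delta_x-\lambda\Leb$. Then $\iint f(x-y)\,\mu(dx)\mu(dy)\ge0$. Take expectations, divide by $\Leb(Q)$ and let $Q\uparrow\R^d$. This gives
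$$
\E\Big[\sum_{x\in\zeta\cap[0,1]^d}\ \sum_{x'\in\zeta\setminus\{x\}}f(x-x')\Big]\ge\lambda^2\hat f(0)-\lambda f(0)=0 .
$$
No term on the left is positive. Hence, almost surely, all squared distances in $\sqrt\nu\,\zeta$ are even integers, and its differences generate an even integral lattice $\Gamma$.

By the ergodic theorem, $\sqrt\nu\,\zeta$ has an asymptotic density. This density is at most $1$ and has mean $1$, so it equals $1$. It follows that $\Gamma$ has full rank and covolume at most $1$, and an integral lattice with these properties is unimodular. The points that $\sqrt\nu\,\zeta$ misses in its coset of $\Gamma$ form a stationary process of density zero, so there are none. Thus $\Gamma$ is even and unimodular, and its nonzero vectors have squared length at least $\nu$. These properties characterize $E_8$ and the Leech lattice \cite{CS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:crystal}]
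We continue with a sequence satisfying \eqref{e:good} and with the set $\xi$ from \eqref{e:transversal}. Let $Y$ be uniform in $U(\xi)$. By \eqref{e:transversal}, the total variation distance between the laws of $Y$ and $Y+h$ tends to zero for every $h\in\R^d$. The mean number of points of $\xi-Y$ in the unit ball is $|\xi|/\vol(U(\xi))\to\kappa$. Separated sets form a compact space in the vague topology, so every subsequential limit in law of $\xi-Y$ is a stationary separated process of intensity $\kappa$. By Lemma \ref{l:rigid}, it is congruent to $\Lambda_d$. Also, $Y$ falls within distance $1/2$ of any given $x\in\xi$ with probability $2^{-d}/\vol(U(\xi))\ge c^*/m$. Consequently, for every $\delta>0$, all but $o(m)$ points $x\in\xi$ have the following property.
\begin{itemize}
\item[$(\ast)$] There is a congruent copy $\Gamma$ of $\Lambda_d$ such that each point of $\xi\cap B(x,R+6)$ is within $\delta$ of $\Gamma$, and each $w\in\Gamma\cap B(x,R+6)$ is within $\delta$ of some $x_w\in\xi$.
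\end{itemize}

To pass from $\xi$ to $\cP$, we show that every $y\notin\Lambda_d$ is at distance less than $1$ from at least two points of $\Lambda_d$. The covering radius of $\Lambda_d$ is at most $1/\sqrt2$ \cite{CS}, so we may assume that $0<|y|\le1/\sqrt2$. It suffices to find a lattice vector $w$ of length $1$ whose angle $\phi$ with $y$ has $\cos\phi>1/\sqrt8$, for then $|y-w|<1$. For $d=2$ this is clear. For $d=8,24$, the shortest vectors form a centrally symmetric spherical $7$-design \cite{CS}. The average of $\cos^6\phi$ over these vectors is therefore $5/(d+4)$ times the average of $\cos^4\phi$. Hence $\cos^2\phi\ge5/(d+4)>1/8$ for some $w$, as required. By compactness, we can choose $\delta\in(0,\vep/4)$ such that every point at distance at least $\vep/2$ from $\Lambda_d$ has two lattice points within distance $1-\delta$.

Let $x$ satisfy $(\ast)$ with this $\delta$, and let $y\in\cP\cap B(x,R+5)$. Distinct points of $\xi$ lie in distinct components, so $y$ is within distance $1$ of at most one of them. By the choice of $\delta$, the point $y$ lies within $\vep/2$ of some $w\in\Gamma$, and it then belongs to the $k$-group of $x_w$. Conversely, let $w\in\Gamma\cap B(x,R+3)$. Each vertex of the $k$-group of $x_w$ lies within $\vep/2$ of some $w'\in\Gamma$, and $w'=w$ because $x_{w'}$ is in the same group. So exactly $k$ points of $\cP$ lie within $\vep/2$ of $w$.

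Finally, let $X$ be a vertex of the $k$-group of $x$. Translating $\Gamma$ by at most $\vep/2$, so that it contains $X$, gives the assertion for $X$. This accounts for all but $o(m)$ exceptional points.
\end{proof}

\end{document}
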